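\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\qed}{\hfill$\Box$\par}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}
\newcommand{\e}{\varepsilon}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bW}{{\mathbb W}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}
\title{Regularity of Flows for Diffusions with Supercritical Drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A diffusion with drift in $L^q_tL^r_x$ has a weakly differentiable flow when $d/r+2/q\le1$ and $r>d$. Rezakhanlou conjectured that some form of his bounds on the derivative survives when $d/r+2/q>1$. We determine this form in every dimension $d\ge2$. For a divergence free drift with $r,q\ge2$, the flow is approximately differentiable, and the logarithm of its derivative has a moment of an explicit order $m(d,r,q)$. This order is optimal, and no bound exists if $\min(r,q)<2$. For an arbitrary drift the same inequality holds with a Jacobian weight, which cannot be dropped. As a first application we obtain a Lusin--Lipschitz estimate of Crippa--De Lellis type that uses no derivative of the drift. As a second, we show that a noisy Hamiltonian system is symplectic as soon as $\nabla H\in L^2$. We also find the exact order of growth of the moments when $d/r+2/q\le1$ and $r>d$.
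\end{abstract}

\section{Introduction}

A particle carried by a viscous fluid with velocity $u:\bR^d\times[0,T]\to\bR^d$, $d\ge2$, moves according to the stochastic differential equation (SDE)
\begin{equation}\label{sde}
X(a,t)=a+\int_0^tu(X(a,s),s)\,ds+\sigma B(t),
\end{equation}
where $B$ is a standard Brownian motion on its canonical space $(\Omega,\bP)$. When $\sigma=0$, the theory of DiPerna and Lions [DL] requires one weak derivative of $u$. Crippa and De Lellis [CD] proved that if this derivative is in $L^p$, $p>1$, then the flow is approximately differentiable and obeys a logarithmic Lipschitz bound. Our purpose is to show that when $\sigma>0$, the kinetic energy $|u|^2$ can take the place of the derivative of $u$. Let $\|u\|_{r,q}$ be the norm of $L^{r,q}=L^q([0,T];L^r(\bR^d))$, and set
\[
\delta_1=\frac12-\frac d{2r}-\frac1q,\qquad U=\sigma^{-1-d/r}\,T^{\delta_1}\|u\|_{r,q}.
\]
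Rezakhanlou [R, Theorem 1.1] proved that if $\delta_1>0$, then for $p\ge1$ and $t\le T$,
\begin{equation}\label{old}
\sup_a\bE\big[|D_aX(a,t)|^p+|D_aX(a,t)^{-1}|^p\big]\le C^p\exp\big(C(pU)^{1/\delta_1}\big).
\end{equation}
He conjectured [R, Remark 1.1] that variants of this bound, no longer uniform in $a$, hold for $\delta_1=0$ and even for $\delta_1<0$.

When $\delta_1<0$ a general drift may trap particles, so we allow partially defined flows. A {\em regular flow} is a measurable family $X$ of solutions of \eqref{sde}, indexed by $(a,\omega)$ in a measurable set $\cR\subset\bR^d\times\Omega$, with the following property: the image of $\one_\cR\,da\,d\bP$ under $X$ is absolutely continuous with respect to the image of $da\,d\bP$ under $a+\sigma B$. It is {\em maximal} if it extends every regular flow up to a null set, and {\em complete} if $\cR$ has full measure. Using operator norms, we put
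\[
\Lambda(a)=\max_{t\le T}\max\big\{|D_aX(a,t)|,|D_aX(a,t)^{-1}|\big\},\qquad
J(a)=\min_{t\le T}\det D_aX(a,t).
\]
Let $\Psi(s)=\min(s,s^2)$. For $r,q\in[2,\infty]$ with $\delta_1<0$, define
\begin{equation}\label{m}
m=\begin{cases}
1&\text{if } r=2,\\[2pt]
\min\Big\{\dfrac d{4|\delta_1|},\ \dfrac{(d-2)r}{2(d-r)}\Big\}&\text{if } 2<r<d,\\[8pt]
\dfrac d{4|\delta_1|}&\text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}\label{main}
Let $\sigma>0$ and $u\in L^2_{loc}(\bR^d\times[0,T])$.

\noindent{\rm(i)} SDE \eqref{sde} has a maximal regular flow $X$. For almost every $\omega$ and every $t$, the map $X(\cdot,t)$ is approximately differentiable at almost every point of its domain. The derivative has a version that is invertible and continuous in $t$.

\noindent{\rm(ii)} If $u\in L^{r,q}$ with $r,q\in[2,\infty]$ and $\delta_1<0$, then for a constant $C=C(d,r,q)$,
\begin{equation}\label{mainineq}
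\int_{\bR^d}\bE\big[\one_\cR\, J\,\Psi(\log\Lambda)^m\big]\,da\le C(\sigma^2T)^{d/2}\,U^{2m}.
\end{equation}

\noindent{\rm(iii)} If in addition $\nabla\cdot u=0$, then $X$ is complete and adapted to $B$, and $J=1$. In particular,
\begin{equation}\label{tail}
\int_{\bR^d}\bP\big(\Lambda(a)\ge\lambda\big)\,da\le C(\sigma^2T)^{d/2}\,\frac{U^{2m}}{(\log\lambda)^m},\qquad\lambda\ge e.
\end{equation}
\end{theorem}

For instance, $m=1$ for a drift in $L^2$ of space-time, and $m=3$ for a drift in $L^{10/3}(\bR^3\times[0,T])$. A bound on an approximate derivative does not by itself control increments. Our first application supplies this control. We write $\bB_\ell=\{|x|\le\ell\}$.

\begin{corollary}\label{lusin}
Let $u$ be as in Theorem \ref{main}(iii), with $r,q>2$, and let $\ell>0$. For every $\lambda\ge e$ there is a random set $E_\lambda\subset\bB_\ell$ such that $\bE|\bB_\ell\setminus E_\lambda|\le C(\log\lambda)^{-m}$ and
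\[
\max_{t\le T}|X(a,t)-X(b,t)|\le\lambda|a-b|\qquad\text{for all }a,b\in E_\lambda.
\]
The constant $C$ depends only on $d,r,q,\ell,\sigma^2T$ and $U$.
\end{corollary}

Our second application extends [R, Corollary 1.3], where $\delta_1>0$ is assumed.

\begin{corollary}\label{sympl}
Let $d$ be even and let $u$ be the Hamiltonian vector field of a function $H$ with $\nabla_xH\in L^{r,q}$ for some $r,q\in[2,\infty]$. Then $X$ is complete, and $D_aX(a,t)$ is a symplectic matrix for almost every $(a,\omega)$ and all $t$.
\end{corollary}

Next we show that the exponent and the range of Theorem \ref{main} cannot be improved. Throughout the paper, {\em smooth} fields are $C^\infty$ with compact support.

\begin{theorem}\label{sharp}
Let $\sigma=T=1$, $r,q\in[1,\infty]$, and $\Theta(u,\lambda)=\int\bP(|D_aX(a,1)|\ge\lambda)\,da$. There is $C=C(d,r,q)$ such that for every $\lambda\ge e$ one can find a smooth $u$ with $\|u\|_{r,q}\le C$ and

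\noindent{\rm(i)} $\nabla\cdot u=0$ and $\Theta(u,\lambda)\ge C^{-1}(\log\lambda)^{-m}$, if $r,q\ge2$ and $\delta_1<0$;

\noindent{\rm(ii)} $\nabla\cdot u=0$ and $\Theta(u,\lambda)\ge C^{-1}$, if $\min(r,q)<2$;

\noindent{\rm(iii)} $\Theta(u,\lambda)\ge C^{-1}$, if $\delta_1<0$ and the divergence is unrestricted.
\end{theorem}

Thus for $\delta_1<0$ the conjecture holds for incompressible drifts exactly when $r,q\ge2$, with the tail \eqref{tail}. For general drifts it fails without a weight. Our method also sharpens \eqref{old} in its own range.

\begin{theorem}\label{sub}
Let $u\in L^{r,q}$ with $r\in(d,\infty]$ and $\delta_1\ge0$, and set $\kappa=2/(1-d/r)$. Then $X$ is complete and weakly differentiable. If $\delta_1>0$, then for almost every $a$ and all $p\ge1$,
\begin{equation}\label{new}
\bE\,\Lambda(a)^p\le C\exp\big(C(pU)^\kappa\big),\qquad C=C(d,r,q).
\end{equation}
If $\delta_1=0$, then \eqref{new} holds after averaging $a$ against any Gaussian law of covariance $\sigma^2TI$. In both cases $\kappa$ cannot be lowered, even for divergence free drifts.
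\end{theorem}

Since $1/\kappa=\delta_1+1/q$, the exponent in \eqref{new} is smaller than that in \eqref{old} whenever $q<\infty$.

\hd{Remark 1.1} We leave two borderline questions open. The rate in Corollary \ref{lusin} is not proved for $\min(r,q)=2$. At the critical endpoint $(r,q)=(d,\infty)$, Theorem \ref{main} applies with every finite time exponent, but we do not determine the exact tail there. \qed

\medskip
The following list places these results in the literature and records the ideas we borrow.

\hd{1.} For $\delta_1>0$, strong solvability is due to Krylov and R\"ockner [KR], and weak differentiability to Fedrizzi and Flandoli [FF]. The proof of \eqref{old} follows Mohammed, Nilssen and Proske [MNP] and extends an estimate of Davie [D].

\hd{2.} Critical drifts were treated by Beck et al.\ [BFGM], Krylov [K], and R\"ockner and Zhao [RZ]. The last paper proves local integrability of $\bE|D_aX|^p$. Luo and Zhao [LuZ] recently constructed Sobolev flows for drifts with a small form bound, again a scale-critical condition. They also found a divergence free drift in $L^\infty_tL^d_x$ with no strong solution from the origin. Exceptional starting points are therefore unavoidable in Theorem \ref{main}.

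\hd{3.} For supercritical divergence free drifts, weak solutions were constructed by Zhang and Zhao [ZZ]. Almost everywhere strong flows have been obtained when $u$ has Sobolev regularity; see for example [Z] and [G]. We are not aware of an earlier differentiability theorem for $\delta_1<0$ that assumes no regularity of $u$.

\hd{4.} Our main tool is the forward-backward martingale decomposition of Lyons and Zheng [LyZ]. Shaposhnikov [Sh] used time reversal to prove Davie's scalar estimate. To handle matrix products we lift the decomposition to the sphere of tangent directions. The Jacobian of this lift goes back to Furstenberg [F], and it underlies the Fisher information identity of Bedrossian, Blumenthal and Punshon-Smith [BBP]. Lemma \ref{cut} is a parabolic form of the reduction of smooth measures to the Kato class [AM]. Our examples use random shears, as in Pierrehumbert [P] and Hess-Childs and Rowan [HR].

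\medskip
The rest of the paper has four sections.
\begin{itemize}
\item Section 2 derives Theorem \ref{main} and its corollaries from two estimates for smooth coefficients (Theorems \ref{exp} and \ref{apriori}).
\item Section 3 proves these estimates, granted a bound on the energy (Theorem \ref{energy}).
\item Section 4 contains the proofs of Theorems \ref{energy} and \ref{sub}.
\item Section 5 contains the examples that prove Theorem \ref{sharp}.
\end{itemize}

\section{Proof of Theorem \ref{main} and Its Corollaries}

Replacing $u$ with $\sigma^{-1}\sqrt T\,u(\sigma\sqrt Tx,Tt)$, we assume from now on that $\sigma=T=1$ and $U=\|u\|_{r,q}$. We write $\mu[\Phi;E]=\int_E\Phi\,d\mu$. Let $\bW_a$ be the Wiener measure on $\cC=C([0,1];\bR^d)$ with starting point $a$, and let $\bW$ be its average over a standard Gaussian $a$. We identify $(a,\omega)$ with the path $a+B$, so that a flow is a partially defined map from $(\cC,\bW)$ to $\cC$. For $u\in L^2_{loc}$ and $w\in\cC$, put
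\begin{gather*}
A^u=\int_0^1|u(w_t,t)|^2dt,\qquad
\cE^u=\exp\Big(\int_0^1u(w_t,t)\cdot dw_t-\frac12A^u\Big),\\
(\cI^uw)_t=w_t-\int_0^tu(w_s,s)\,ds.
\end{gather*}
Under $\bW$ each path is bounded and the densities of $w_t$ are uniformly bounded. Hence these functionals are defined almost everywhere, and they converge in probability when $u_k\to u$ in $L^2_{loc}$. For smooth $u$, the classical flow $X^u$ has law $\cE^u\bW$ by Girsanov's theorem. Since $(\cE^u)^2=\cE^{2u}e^{A^u}$, every $\Phi\ge0$ satisfies
\begin{equation}\label{gir}
\bW[\cE^u\Phi]\le\bW\big[e^{A^u}\Phi^2\big]^{1/2}.
\end{equation}
The same holds for each $\bW_a$ if $u$ is smooth.

Let $G^1,\dots,G^d$ be smooth fields of $n\times n$ matrices, and $|G|^2=\sum_j|G^j|^2$. For $w\in\cC$ define $M=M^G(w)$ and $\Lambda^G(w)$ by
\begin{equation}\label{lin}
\dot M_t=\sum_jG^j_{x^j}(w_t,t)\,M_t,\quad M_0=I,\qquad
\Lambda^G=\max_{t\le1}\max\{|M_t|,|M_t^{-1}|\}.
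\end{equation}
When $G^j=u\otimes e_j$ we write $M^u$ and $\Lambda^u$. In this case $|G|^2=d|u|^2$ and $D_aX^u=M^u\circ X^u$.

We need two theorems and three lemmas. The theorems are proved in Section 3, and the lemmas at the end of this section.

\begin{theorem}\label{exp}
Let either $\bQ=\bW$ and $\eta=0$, or $\bQ=\bW_a$ and $\eta\in(0,1)$. There is $C=C(d,n,\eta)$ such that for all smooth $G$ and all $p\ge1$,
\[
\bQ\Big[(\Lambda^G)^p\exp\Big(-Cp^2\int_0^1t^{-\eta}|G(w_t,t)|^2dt\Big)\Big]\le C.
\]
\end{theorem}

\begin{theorem}\label{apriori}
Let $r,q\ge2$ and $\delta_1<0$. There is $C=C(d,r,q)$ such that for all smooth $u$,
\begin{equation}\label{ap}
\int\bW_a\Big[\cE^u\,\min_t\det M^u_t\,\big(\Psi(\log\Lambda^u)^m+(A^u)^m\big)\Big]da\le C\|u\|_{r,q}^{2m}.
\end{equation}
\end{theorem}

\begin{lemma}\label{ext}
For every $u\in L^2_{loc}$ there is a continuous process $M^u$ of invertible matrices on $(\cC,\bW)$ such that $\max_t|M_t^{u_k}-M^u_t|\to0$ in probability whenever smooth fields $u_k$ converge to $u$ in $L^2_{loc}$. Moreover $M^u=M^v$ almost everywhere on $\{A^{u-v}=0\}$.
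\end{lemma}

Fix a large constant $c_*=c_*(d)$. We call $v$ {\em admissible} if there are smooth $v_k\to v$ in $L^2_{loc}$ with $\sup_k\bW[\exp(c_*A^{v_k})]<\infty$.

\begin{lemma}\label{adm}
For such $v$ and $v_k$, the flows $X^{v_k}$ converge in $L^1(\bW;\cC)$ to an adapted map $X^v$ with law $\cE^v\bW$, and the following hold.

\noindent{\rm(a)} If $\Phi_k\to\Phi$ in $\bW$-probability, with values in a separable Banach space, then $\Phi_k\circ X^{v_k}\to\Phi\circ X^v$ in probability.

\noindent{\rm(b)} Both $\cI^v\circ X^v$ and $X^v\circ\cI^v$ equal the identity almost everywhere.

\noindent{\rm(c)} For almost every $\omega$ and all $t$, $X^v(\cdot,t)\in W^{1,1}_{loc}$ with derivative $M^v_t\circ X^v$.
\end{lemma}

\begin{lemma}\label{cut}
Let $u\in L^2_{loc}$ be extended by zero to $t\notin[0,1]$, and let $\rho,K\ge1$. Put
\[
v'=u\,\one(|x|\le\rho,\ |u|\le K),\qquad f=|u|^2\,\one(|x|\le\rho,\ |u|>K).
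\]
There is a compactly supported $v''\in L^2$ whose space-time mollifications $v''_k$ satisfy $\bW[\exp(2c_*A^{v_k''})]\le2$, and for which the set $\Gamma=\{A^{u-v'-v''}=0\}$ satisfies
\[
\bW(\Gamma^c)\le Ce^{-\rho^2/C}+C\|f\|_{L^1},\qquad C=C(d).
\]
In particular $v=v'+v''$ is admissible.
\end{lemma}

\hd{Proof of Theorem \ref{main}. Step 1.} Apply Lemma \ref{cut} with $\rho=j$ and with $K$ so large that $\|f\|_{L^1}\le2^{-j}$. We obtain admissible drifts $v^j$, with flows $X^j$, and sets $\Gamma_j$. By the Borel--Cantelli lemma, almost every path belongs to $\Gamma_j$ for all large $j$. On $\Gamma_j$ we have $\cI^u=\cI^{v^j}$, $\cE^u=\cE^{v^j}$ and $M^u=M^{v^j}$ almost everywhere. In particular, the restriction of $X^j$ to $\cR_j=\{X^j\in\Gamma_j\}$ is a regular flow for $u$.

Let $Y$ be any regular flow. Since its law is absolutely continuous, Lemma \ref{adm}(b) gives
\begin{equation}\label{uniq}
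Y=X^j\circ\cI^{v^j}\circ Y=X^j\circ\cI^u\circ Y=X^j\qquad\text{a.e.\ on }\{Y\in\Gamma_j\}.
\end{equation}
Thus almost every point of the domain of $Y$ lies in $\cR=\bigcup_j\cR_j$, and at such a point $Y=X^j$ for all large $j$. Applying this to the restriction of $X^i$ to $\cR_i$, we see that $X=\lim_jX^j$ exists on $\cR$ and equals $X^i$ on $\cR_i$. Hence $X$ is a maximal regular flow. By \eqref{uniq}, $\{X\in\Gamma_j\}=\cR_j$ up to a null set, so
\begin{equation}\label{law}
\text{the image of }\one_\cR\bW\text{ under }X\text{ is }\cE^u\bW.
\end{equation}
A $W^{1,1}_{loc}$ map is approximately differentiable almost everywhere, and its approximate and weak derivatives agree [EG, Chapter 6]. Using Lemma \ref{adm}(c) at density points of the sections of $\cR_j$, we obtain (i) with $D_aX=M^u\circ X$.

{\bf Step 2.} By mollification and cutoff, choose smooth $u_k\to u$ in $L^2_{loc}$ with $\|u_k\|_{r,q}\le U$. Lemma \ref{ext} and Fatou's lemma show that \eqref{ap} holds for $u$. In view of \eqref{law}, this proves (ii).

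{\bf Step 3.} Suppose $\nabla\cdot u=0$. Since $\delta_1<0$ and $q\ge2$, we have $r<\infty$. Smooth divergence free fields are dense among the divergence free fields of $L^r(\bR^d)$, so we may choose such fields with $u_k\to u$ in $L^{r,2}$. Then $\det M^{u_k}=1$, and hence $\det M^u=1$. By \eqref{ap} for the pair $(r,2)$, whose exponent is $r/2\ge1$, the entropies
\[
\bW[\cE^{u_k}\log\cE^{u_k}]=\tfrac12\bW[\cE^{u_k}A^{u_k}]
\]
are bounded. So the $\cE^{u_k}$ are uniformly integrable, and $\bW(\cR)=\bW[\cE^u]=1$. Finally $X$ is adapted, being an almost everywhere limit of the adapted maps $X^j$. \qed

\hd{Proof of Corollary \ref{lusin}. Step 1.} Let $\alpha\ge1$ and $s=\min(r,q)>2$. Apply Lemma \ref{cut} with $\rho=\alpha$ and $K=e^{4\alpha/(s-2)}$. Then $\|f\|_{L^1}\le C\alpha^dK^{2-s}$, so $\bW(\Gamma^c)\le Ce^{-3\alpha}$. Let $E=\{X\in\Gamma,\ A^u\circ X\le\alpha\}$. By \eqref{ap} and \eqref{gir},
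\begin{equation}\label{E}
\bW(E^c)\le C\alpha^{-m}+\big(e^\alpha\,\bW(\Gamma^c)\big)^{1/2}\le C\alpha^{-m}.
\end{equation}
On $E$ we have $X=X^v$, as in \eqref{uniq}.

{\bf Step 2.} We differentiate the truncated energy together with the flow. Let $v_k=v_k'+v_k''$ be the mollifications, $S_k=A^{v_k'}\circ X^{v_k}$, and
\[
Y_k(a,t)=\chi(S_k(a)-\alpha)\,X^{v_k}(a,t),
\]
where $\chi\in C^\infty$ equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Consider \eqref{lin} with $n=d+1$ and $G^j=(v_k,K^{-1}|v_k'|^2)\otimes e_j$. The matrix $M^G_t\circ X^{v_k}$ contains $D_aX^{v_k}(a,t)$ as a block, and at $t=1$ it also contains $K^{-1}D_aS_k$. Moreover $|G|\le C(|v_k'|+|v_k''|)$, because $|v'_k|\le K$. Hence $g_k=\max_t|D_aY_k|$ satisfies, by \eqref{gir},
\[
\bW[g_k^2]\le CK^2\,\bW\Big[e^{A^{v_k}}\big(1+\max_t|w_t|\big)^4(\Lambda^G)^4;\ A^{v_k'}\le\alpha+2\Big]^{1/2}\le Ce^{C\alpha}.
\]
The last inequality uses H\"older's inequality, Theorem \ref{exp} and $\bW[\exp(2c_*A^{v_k''})]\le2$, with $c_*$ large.

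{\bf Step 3.} Let $h_k$ be the maximal function of $g_k\one_{\bB_{5\ell}}$ in the variable $a$. The standard pointwise inequality for $C^1$ maps (see [H]) gives
\[
\max_t|Y_k(a,t)-Y_k(b,t)|\le C|a-b|\,\big(h_k(a)+h_k(b)\big),\qquad a,b\in\bB_\ell.
\]
The norm of $h_k$ in $L^2(\bB_\ell\times\Omega)$ is at most $Ce^{C\alpha}$. Since $A^{v'}\le A^u$, Lemma \ref{adm}(a) shows that along a subsequence $Y_k\to X$ almost everywhere on $E$. By Mazur's lemma, convex combinations of the tails of this subsequence of $h_k$ converge almost everywhere to some $h$ with the same $L^2$ bound. After discarding a null set from $E$, the last display therefore holds on $E$ for $X$ and $h$. For $C'$ large, $\{h>e^{C'\alpha}\}$ has measure at most $Ce^{-\alpha}$. Remove this set from $E$, recall \eqref{E}, and take $\alpha$ to be a small multiple of $\log\lambda$. This handles large $\lambda$, and for bounded $\lambda$ we may take $E_\lambda=\emptyset$. \qed

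\hd{Proof of Corollary \ref{sympl}.} Completeness follows from Theorem \ref{main}(iii) for the pair $(r,2)$ if $r<\infty$, and from Theorem \ref{sub} if $r=\infty$. Choose smooth $H_k$ with $\nabla H_k\to\nabla H$ in $L^2_{loc}$. The corresponding matrices $M_t^{u_k}$ are symplectic, and so is their limit $M^u_t$. \qed

\hd{Proof of Lemma \ref{ext}.} For smooth $u,v$ and $\e>0$, the matrix
\[
\begin{bmatrix}M^u&\e^{-1}(M^v-M^u)\\0&M^v\end{bmatrix}
\quad\text{solves \eqref{lin} with coefficient}\quad
\begin{bmatrix}Du&\e^{-1}D(v-u)\\0&Dv\end{bmatrix}.
\]
By Theorem \ref{exp} with $p=1$,
\begin{equation}\label{stab}
\bW\Big(\max_t|M^u_t-M^v_t|>\e\lambda,\ \ A^u+A^v+\e^{-2}A^{u-v}<\alpha\Big)\le Ce^{C\alpha}/\lambda.
\end{equation}
Choosing first $\alpha$, then $\lambda$ and then $\e$, we see that $M^{u_k}$ is Cauchy in probability and that its limit does not depend on the sequence. Theorem \ref{exp} also shows that the $\Lambda^{u_k}$ are tight, so the limit is invertible. The bound \eqref{stab} passes to the limit for all $u,v\in L^2_{loc}$. Restricting to $\{A^{u-v}=0\}$ and letting $\e\to0$ with $\lambda=\e^{-1/2}$ gives the last claim. \qed

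\hd{Proof of Lemma \ref{adm}.} Let $b_s=(1-s)v_j+sv_k$ for $s\in[0,1]$. The energy is convex in the drift. So if $c_*$ is large, Theorem \ref{exp} and H\"older's inequality bound $\cE^{b_s}$ and $\Lambda^{b_s}$ in $L^8(\bW)$, uniformly in $j,k,s$. With $M=M^{b_s}\circ X^{b_s}$, variation of constants gives
\[
\partial_sX^{b_s}_t=M_t\int_0^tM_\tau^{-1}(v_k-v_j)(X^{b_s}_\tau,\tau)\,d\tau.
\]
Therefore
\[
\bW\big[\max_t|X_t^{v_k}-X_t^{v_j}|\big]\le\int_0^1\bW\big[\cE^{b_s}(\Lambda^{b_s})^2(A^{v_k-v_j})^{1/2}\big]ds\le C\,\bW[A^{v_k-v_j}]^{1/2}.
\]
The right side tends to $0$ by uniform integrability. Since $\cE^{v_k}\to\cE^v$ in $L^1$, the limit $X^v$ has law $\cE^v\bW$.

Claim (a) is clear when all the $\Phi_k$ equal one continuous map. The general case follows by approximating $\Phi$ in probability by continuous maps, because the densities $\cE^{v_k}$ are uniformly integrable. Taking $\Phi_k=\cI^{v_k}$ shows that $\cI^v\circ X^v$ is the identity. Then $X^v\circ\cI^v$ is the identity almost everywhere for $\cE^v\bW$, and (b) follows since $\cE^v>0$. Taking $\Phi_k=M^{v_k}$ gives $D_aX^{v_k}\to M^v\circ X^v$ in probability, uniformly in $t$. This convergence holds in $L^1$, because $\bW[\cE^{v_k}(\Lambda^{v_k})^2]$ is bounded. Along a subsequence and for almost every $\omega$, the flows and their derivatives thus converge in $L^1_{loc}(da)$, uniformly in $t$. This proves (c). \qed

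\hd{Proof of Lemma \ref{cut}.} For $g\ge0$ let $Vg(x,t)=\bE\int_0^\infty g(x+B(s),t+s)\,ds$. By Fatou's lemma, applied to the heat kernel, $Vf$ is lower semicontinuous. So the set $F=\{Vf\le\e\}$, with $\e=1/(4c_*)$, is closed. Put $v''=u\,\one_F\one(|x|\le\rho,\ |u|>K)$. The strong Markov property at the first entrance to $F$ shows that $V|v''|^2\le\e$ everywhere. By Jensen's inequality and translation invariance, $V|v_k''|^2\le\e$ as well. Khasminskii's lemma now gives the exponential bound.

A path lies in $\Gamma$ if it stays in $\bB_\rho$ and its graph stays in $F$. The process $Vf(w_t,t)$ is a nonnegative supermartingale whose initial mean under $\bW$ is at most $C\|f\|_{L^1}$. If it exceeds $\e$, it does so at a rational time, by lower semicontinuity. The maximal inequality bounds the probability of this event by $C\e^{-1}\|f\|_{L^1}$. \qed

\section{Proof of Theorems \ref{exp} and \ref{apriori}}

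Replacing $G^j$ by ${\rm diag}(G^j,-(G^j)^*)$ replaces $M$ by ${\rm diag}(M,(M^{-1})^*)$ and changes neither $|G|$ nor $\Lambda^G$. So in this section we assume $\det M_t=1$ and $n\ge2$.

Let $X$ be a continuous process under a measure $\mu$, and let $\hat X_t=X_{1-t}$. Suppose that
\begin{equation}\label{fb}
dX_t=b_t\,dt+dB_t,\qquad d\hat X_t=\hat b_{1-t}\,dt+d\hat B_t,
\end{equation}
where the two equations hold in a forward and a backward filtration, for which $B$ and $\hat B$ respectively are Brownian motions. The measure $\mu$ may be infinite, provided it is $\sigma$-finite on both initial $\sigma$-fields. Martingale inequalities are then applied conditionally on the initial data and integrated.

Let $M=M^G(X)$, and let $d\theta$ be the uniform probability on the sphere $S^{n-1}$. Define
\begin{gather*}
\theta_t=\frac{M_t\theta}{|M_t\theta|},\qquad l_t=\log|M_t\theta|,\qquad L=\max_t|l_t|,\qquad H^j_t=\theta_t\cdot G^j(X_t,t)\theta_t,\\
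\nu=\mu\otimes d\theta,\qquad\hat\nu=e^{-nl_1}\nu.
\end{gather*}

\begin{lemma}\label{lz}
{\rm(a)} For each path, $L\ge\frac12\log\Lambda^G$ on a set of $\theta$ of measure at least $c(n)>0$.

\noindent{\rm(b)} The first marginal of $\hat\nu$ is $\mu$. Almost everywhere, for all $t$,
\begin{equation}\label{dec}
l_t=-\int_0^tH_s\cdot dB_s-\int_{1-t}^1H_{1-s}\cdot d\hat B_s-\int_0^tH_s\cdot(b_s+\hat b_s)\,ds.
\end{equation}
The first integral is an It\^o integral under $\nu$, and the second is an It\^o integral under $\hat\nu$.
\end{lemma}

\noindent{\bf Proof.} Choose $t$ at which $\Lambda=\Lambda^G$ is attained. Let $s_i\in[1/\Lambda,\Lambda]$ be the singular values of $M_t$, ordered so that $s_1=\Lambda$; the block form of $M$ makes this possible. In the corresponding orthonormal basis, concavity of the logarithm gives
\[
l_t\ge\sum_i(\theta^i)^2\log s_i\ge\big(2(\theta^1)^2-1\big)\log\Lambda.
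\]
So (a) holds on the set $(\theta^1)^2\ge3/4$.

The diffeomorphism $\theta\mapsto\theta_1$ of the sphere has Jacobian $\det M_1/|M_1\theta|^n=e^{-nl_1}$. Thus under $\hat\nu$ the first marginal is $\mu$, and $\theta_1$ is uniform and independent of the first coordinate. We may therefore adjoin $\theta$ to the forward filtration under $\nu$, and $\theta_1$ to the backward filtration under $\hat\nu$, without affecting \eqref{fb}. The direction $\theta_t$ solves an ordinary differential equation driven by $X$, which can be solved from either end. Hence $H_t$ is adapted to the first filtration and $H_{1-t}$ to the second.

Since $\theta_t$ is $C^1$ in $t$, It\^o's formula gives
\[
\sum_j\langle H^j,X^j\rangle_t=\int_0^t\theta_s\cdot\sum_jG^j_{x^j}(X_s,s)\theta_s\,ds=l_t.
\]
So $l_t$ is the limit of $\sum_i(H_{t_{i+1}}-H_{t_i})\cdot(X_{t_{i+1}}-X_{t_i})$ over fine partitions of $[0,t]$. The terms with $H_{t_i}$ converge under $\nu$ to $-\int_0^tH_s\cdot dX_s$. The terms with $H_{t_{i+1}}$ converge under $\hat\nu$ to $-\int_{1-t}^1H_{1-s}\cdot d\hat X_s$. The two measures are equivalent, so along a subsequence all three limits hold almost everywhere. Now use \eqref{fb}. \qed

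\medskip
For a continuous local martingale $N$ with $N_0=0$, write $N^*=\max_{t\le1}|N_t|$. For $\beta>0$,
\begin{equation}\label{mart}
\bE\,e^{\beta N^*-\beta^2\langle N\rangle_1}\le4,\qquad
\bE\big[e^{\beta N^*-\beta^2\langle N\rangle_1};\ N^*>1\big]\le4e^\beta\,\bP(N^*\ge1).
\end{equation}
Indeed, $\exp(\pm2\beta N-2\beta^2\langle N\rangle)$ are supermartingales, so each of $\max_t(\pm\beta N_t-\beta^2\langle N\rangle_t)$ exceeds $x$ with probability at most $e^{-2x}$. This gives the first bound. The second follows by restarting when $|N|$ reaches $1$.

\hd{Proof of Theorem \ref{exp}.} Take $\mu=\bQ$ and $X=w$. Set $\tau=0$ if $\bQ=\bW_a$, and $\tau=1$, $a=0$ if $\bQ=\bW$. By the usual time reversal of Brownian motion, \eqref{fb} holds with $b=0$ and $\hat b_t=-(w_t-a)/(\tau+t)$. Put
\[
A=\int_0^1t^{-\eta}|G(w_t,t)|^2dt,\qquad Z=\int_0^1\frac{t^\eta}{\tau+t}\cdot\frac{|w_t-a|^2}{\tau+t}\,dt.
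\]
In $Z$ the first factor is integrable and the second has a $\chi^2$ law. By Jensen's inequality, $\bQ[e^{cZ}]\le2^{d/2}$ for some $c=c(\eta)>0$. By \eqref{dec},
\[
L\le N^*+2\hat N^*+\sqrt{AZ},
\]
where $N$ is a $\nu$-martingale, $\hat N$ is a $\hat\nu$-martingale, and both brackets are at most $A$. With $\beta=3p+n$ we deduce
\[
e^{3pL}\le e^{\beta N^*}\cdot e^{2\beta\hat N^*-nL}\cdot e^{cZ+\beta^2A/(4c)}.
\]
Note that $e^{-nL}\nu\le\hat\nu$. H\"older's inequality with three equal exponents and \eqref{mart} yield
\[
\nu\Big[\exp\Big(pL-\tfrac13\big(5+\tfrac1{4c}\big)\beta^2A\Big)\Big]\le\big(4\cdot4\cdot2^{d/2}\big)^{1/3}.
\]
Replace $p$ by $2p$ and apply Lemma \ref{lz}(a). \qed

\medskip
For Theorem \ref{apriori} we add one variable that makes the flow incompressible. Let $u$ be smooth, let $X=X^u$, and for $y\in\bR$ set
\[
y_t=y/\det D_aX(a,t),\qquad\xi_t=(X(a,t),y_t),\qquad\mu=da\,dy\,d\bP.
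\]
For every $\omega$, the map $(a,y)\mapsto\xi_t$ is a diffeomorphism of $\bR^{d+1}$ that preserves Lebesgue measure. Fix $\chi\in C^\infty$ with $\one_{[0,1]}\le\chi\le\one_{[-1,2]}$, and define
\[
R=\int_0^1\chi(y_t)\,|u(X(a,t),t)|^2dt.
\]

\begin{theorem}\label{energy}
If $r,q\ge2$ and $\delta_1<0$, then $\mu[R^m]\le C(d,r,q)\|u\|_{r,q}^{2m}$.
\end{theorem}

\hd{Proof of Theorem \ref{apriori}. Step 1.} On the set $O=\{0\le y\le J\}$ we have $\chi(y_t)=1$ for all $t$, and so $R=A^u\circ X$. Integration in $y$ over $O$ produces the weight $J$. By Girsanov's theorem, Lemma \ref{lz}(a) and Theorem \ref{energy}, it suffices to prove
\begin{equation}\label{bdg}
\nu[\Psi(L)^m;O]\le C\mu[R^m].
\end{equation}

Under $\mu$, the pair $(\xi_1,B)$ has the same distribution as $(\xi_0,B)$. So $\hat B_t=B_{1-t}-B_1$ is a Brownian motion in the filtration generated by $\xi_1$ and $\hat B$, and $\xi_{1-t}$ is adapted to this filtration. Thus \eqref{fb} holds with $b_t=-\hat b_t=u(X_t,t)$, and the last term of \eqref{dec} vanishes. Let
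\[
N_t=\int_0^t\chi(y_s)H_s\cdot dB_s,\qquad\hat N_t=\int_0^t\chi(y_{1-s})H_{1-s}\cdot d\hat B_s.
\]
Both brackets are at most $R'=d\cdot R$. By the local property of stochastic integrals, $L\le N^*+2\hat N^*$ on $O$. Since $\nu$ and $\hat\nu$ both have marginal $\mu$, the Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{bdg2}
\nu\big[(N^*)^{2m}\big]+\hat\nu\big[(\hat N^*)^{2m}\big]\le C\mu[R^m].
\end{equation}

{\bf Step 2.} Let $\beta=8n+2$ and split $O$ into three parts. Where $L\le8\beta R'$, use $\Psi(L)\le L$. Where $L\le2N^*$, use $\Psi(L)\le L^2$ and \eqref{bdg2}. On the remaining part $O'$ we have $8\beta R'<L\le4\hat N^*$, and therefore
\[
\frac{d\nu}{d\hat\nu}\le e^{4n\hat N^*},\qquad\beta\hat N^*-\beta^2\langle\hat N\rangle_1\ge(4n+1)\hat N^*.
\]
Treating $\hat N^*\le1$ and $\hat N^*>1$ separately, we get
\[
\nu[L^{2m};O']\le C\hat\nu\big[(\hat N^*)^{2m}\big]+C\hat\nu\big[e^{\beta\hat N^*-\beta^2\langle\hat N\rangle_1};\ \hat N^*>1\big].
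\]
By \eqref{mart} and Chebyshev's inequality, the last term is at most $C\hat\nu[(\hat N^*)^{2m}]$. Now \eqref{bdg2} gives \eqref{bdg}. \qed

\section{Bounding the Energy}

\subsection{Proof of Theorem \ref{energy}}

Write $z=(x,y)$ and $F(z,t)=\chi(y)|u(x,t)|^2$. Invariance of Lebesgue measure gives $\mu[R]=\iint F\,dz\,dt\le3\|u\|_{2,2}^2$. This settles the case $r=2$. Since $R$ is bounded, it also shows that $I=\mu[R^m]$ is finite.

Let $r>2$. Put $\bar q=\min\{q,(d-2)r/(d-r)\}$ if $r<d$, and $\bar q=q$ otherwise. Then $2\le\bar q\le q$, and \eqref{m} gives
\begin{equation}\label{expo}
\frac d{2m}=\frac dr+\frac2{\bar q}-1,\qquad\bar q\le2m,\qquad m\ge\frac r2>1.
\end{equation}
Set $s=m/(m-1)$.

{\bf Step 1.} Let $\phi\in C^\infty$ be nondecreasing, with $0\le\phi(\rho)\le\rho^{m-1}$ for $\rho\ge0$. Put $R_t=\int_t^1F(\xi_\tau,\tau)\,d\tau$ and
\[
h(z,t)=\bE[\phi(R_t)\mid\xi_t=z],\qquad k(z,t)=F(z,t)\,\bE[\phi'(R_t)\mid\xi_t=z].
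\]
Because $u$ is smooth with compact support, $h$ is $C^\infty$ in $z$, vanishes for large $|y|$, and has Gaussian decay in $x$ together with its derivatives. From $\phi(R_t)=\int_t^1\phi'(R_\tau)F(\xi_\tau,\tau)\,d\tau$ we obtain the backward equation
\[
h_t+\tfrac12\Delta_xh+u\cdot\nabla_xh-y(\nabla\cdot u)h_y=-k,\qquad h(\cdot,1)=0.
\]
The field $(u,-y\nabla\cdot u)$ is divergence free. Multiplying by $(h+\e)^{s-1}$, integrating, and letting $\e\downarrow0$, we find
\begin{equation}\label{en}
\sup_t\int h^s\,dz+\iint|\nabla_xh^{s/2}|^2\,dz\,dt\le C\iint h^{s-1}k\,dz\,dt.
\end{equation}
The process $Y_t=h(\xi_t,t)$ is dominated by the martingale of conditional expectations of $R^{m-1}$. So $\mu[(Y^*)^s]\le CI$ by Doob's inequality. By the Markov property and H\"older's inequality,
\[
\iint h^{s-1}k\,dz\,dt=\mu\Big[\int_0^1Y_t^{s-1}\phi'(R_t)F(\xi_t,t)\,dt\Big]\le\mu\big[(Y^*)^{s-1}R^{m-1}\big]\le CI.
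\]

{\bf Step 2.} Let $\psi(x,t)=(\int h^sdy)^{1/2}$. Since $|\nabla\psi|^2\le\int|\nabla_xh^{s/2}|^2dy$, Step 1 gives
\[
\|\psi\|_{2,\infty}^2+\|\nabla\psi\|_{2,2}^2\le CI.
\]
Define $r_1$ and $q_1$ by
\[
\frac1{r_1}=\frac s2\Big(1-\frac2r\Big),\qquad\frac1{q_1}=\frac s2\Big(1-\frac2{\bar q}\Big).
\]
By \eqref{expo}, $d/r_1+2/q_1=d/2$ and $q_1\ge2$. Also $r_1<\infty$. The Gagliardo--Nirenberg inequality therefore gives $\|\psi\|_{r_1,q_1}^2\le CI$. H\"older's inequality in $y$ gives $\int\chi h\,dy\le C\psi^{2/s}$. Consequently,
\[
\mu\Big[\int_0^R\phi(\rho)\,d\rho\Big]=\iint Fh\,dz\,dt\le C\|u\|_{r,\bar q}^2\,\|\psi\|_{r_1,q_1}^{2/s}\le C\|u\|_{r,q}^2\,I^{1/s}.
\]
The constant does not depend on $\phi$. As $\phi(\rho)\uparrow\rho^{m-1}$, the left side tends to $I/m$. Since $I<\infty$ and $1-1/s=1/m$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{sub}}

Take $\bQ=\bW$ and $\eta=0$ if $\delta_1=0$, that is, if $q=\kappa$. Take $\bQ=\bW_a$ and a small $\eta>0$ if $q>\kappa$. For smooth $u$, \eqref{gir} and Theorem \ref{exp} give
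\[
\bQ[\cE^u(\Lambda^u)^p]\le C\,\bQ\big[e^{Cp^2A}\big]^{1/4},\qquad A=\int_0^1t^{-\eta}|u(w_t,t)|^2dt.
\]
For the upper bound it is thus enough to show that for smooth $u$ and all $\beta>0$,
\begin{equation}\label{nov}
\bQ[e^{\beta A}]\le C\exp\big(C(\beta U^2)^{\kappa/2}\big).
\end{equation}
Indeed, \eqref{nov} implies that every $u\in L^{r,q}$ is admissible. Lemma \ref{adm} then provides a complete, weakly differentiable regular flow, and \eqref{new} follows from Fatou's lemma. The center of the Gaussian law is immaterial by translation invariance.

{\bf Step 1.} Let $q>\kappa$. Fix $\tilde q\in(\kappa,q)$ and $0<\eta<2/\tilde q-2/q$. Then $g=t^{-\eta/2}u$ satisfies $\|g\|_{r,\tilde q}\le CU$. Given an integer $K$, split $[0,1]$ into at most $2K$ intervals of length at most $1/K$, on each of which $g$ has $L^{r,\tilde q}$ norm at most $CUK^{-1/\tilde q}$. If $t_0<t_1$ lie in one such interval, H\"older's inequality gives, for every $x$,
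\[
\bE\int_{t_0}^{t_1}|g(x+B(t-t_0),t)|^2dt\le C\int_{t_0}^{t_1}\|g(\cdot,t)\|_{L^r}^2(t-t_0)^{-d/r}dt\le CU^2K^{-2/\kappa}.
\]
Choose the least $K$ for which this is at most $1/(2\beta)$. Khasminskii's lemma and the Markov property give $\bQ[e^{\beta A}]\le2^{2K}$, which is \eqref{nov}.

{\bf Step 2.} Let $q=\kappa$. Let $g$ solve $-g_t=\frac12\Delta g+2\beta|u|^2g$ with $g(x,1)=e^{-|x|}$. The Gagliardo--Nirenberg and Young inequalities give
\[
2\beta\int|u|^2g^2dx\le\tfrac12\|\nabla g\|_{L^2}^2+C\big(\beta\|u(\cdot,t)\|_{L^r}^2\big)^{\kappa/2}\|g\|_{L^2}^2.
\]
By Gronwall's lemma, $\|g(\cdot,0)\|_{L^2}\le C\exp(C(\beta U^2)^{\kappa/2})$. By the Feynman--Kac formula, $\bW[e^{2\beta A-|w_1|}]\le C\|g(\cdot,0)\|_{L^2}$. Since $\bW[e^{|w_1|}]<\infty$, the Cauchy--Schwarz inequality gives \eqref{nov}.

{\bf Step 3.} To see that $\kappa$ is optimal, fix a smooth divergence free $v(x)$ that equals $(x^1,-x^2,0,\dots,0)$ on $\bB_1$. For $\ell\le1$ put $\e=\ell^{2/\kappa}$ and $u(x,t)=\e\ell^{-1}v(x/\ell)$, so that $\|u\|_{r,q}\le C$. By scaling and Girsanov's theorem, a particle that starts in $\bB_{\ell/2}$ has probability at least $c>0$ of staying in $\bB_\ell$ for time $\ell^2$ and ending in $\bB_{\ell/2}$. So it stays in $\bB_\ell$ up to time $1$ with probability at least $e^{-C_0/\ell^2}$, and in that event $|D_aX(a,1)|=e^{\e/\ell^2}$. For large $p$, choose $\ell$ so that $p\e=C_0+1$. Then
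\[
\int_{\bB_1}\bE|D_aX(a,1)|^p\,da\ge c\,\ell^de^{1/\ell^2}\ge\exp(c'p^\kappa).
\]
\qed

\section{Random Shears and the Proof of Theorem \ref{sharp}}

Our building block is a field of energy of order $n$ that stretches by a factor $e^{cn}$.

\begin{lemma}\label{mix}
There are positive constants $c,C,n_0$, depending only on $d$, with the following property. For each integer $n\ge n_0$ there is a random smooth divergence free field $v_n$, independent of $B$ and supported in $\bB_C\times(0,1)$, with $|v_n|\le C\sqrt n$. For each $a\in\bB_1$, its flow satisfies $|D_aX(a,1)|\ge e^{cn}$ with probability at least $1/2$.
\end{lemma}

\noindent{\bf Proof.} Fix $0\le\varphi\in C_c^\infty(0,1)$ with $\int\varphi=1$. Let $\mathbf e_k$ be uniform unit vectors in the $(x^1,x^2)$-plane and let $\vartheta_k$ be uniform phases, all independent. Put
\[
H(x,t)=\varphi(t-k)\cos(\mathbf e_k\cdot x+\vartheta_k)\quad\text{for }t\in[k,k+1],\qquad v=(-H_{x^2},H_{x^1},0,\dots,0).
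\]
During the $k$-th step $v$ is orthogonal to $\mathbf e_k$, so $\mathbf e_k\cdot X$ moves as a Brownian motion. The derivative of the flow is multiplied by $I+\zeta_k\,\mathbf e_k^\perp\otimes\mathbf e_k$, where
\[
\zeta_k=-\int_k^{k+1}\varphi(t-k)\cos(\mathbf e_k\cdot X_t+\vartheta_k)\,dt.
\]
Given the past and $\mathbf e_k$, the variable $\zeta_k$ has a fixed law, which is bounded and not concentrated at $0$. Let $Z_k=\log|\partial_{a^1}X(a,k)|$. By rotation invariance, the increments of $Z_k$ are independent and identically distributed. For a $2\times2$ matrix $P$ with singular values $s$ and $1/s$, the mean of $\log|P\theta|$ over the unit circle is $\log\frac{s+1/s}2$. Hence the increments have mean
\[
\gamma=\tfrac12\bE\log(1+\zeta_0^2/4)>0.
\]
For large $n$, we thus have $Z_n\ge\gamma n/2$ with probability at least $3/4$.

The integrals $\int_k^{k+1}v(X_t,t)\,dt$ are bounded martingale differences. So $\max_{t\le n}|X_t-a|\le C\sqrt n$ with probability at least $3/4$. Multiply $H$ by a cutoff that equals $1$ on $\bB_{(C+2)\sqrt n}$, and call the resulting divergence free field $\tilde v$. Then $v_n(x,t)=\sqrt n\,\tilde v(\sqrt nx,nt)$ has the required properties. \qed

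\hd{Proof of Theorem \ref{sharp}. Step 1.} Let $n\ge n_0$ be the least integer with $e^{cn}\ge\lambda$. For $\ell\le1$ let $v_{n,\ell}(x,t)=\ell^{-1}v_n(x/\ell,t/\ell^2)$, extended by zero. By Fubini's theorem, some realization satisfies $\Theta(v_{n,\ell},\lambda)\ge c\ell^d$. Delaying this field in time does not change $\Theta$, since translations preserve Lebesgue measure.

Take $N\le\ell^{-2}$ consecutive time intervals of length $\ell^2$, and place $S$ spatial translates of this field in each of them. For a single copy, at least half of $\Theta$ comes from trajectories that stay in some large ball around it. We choose the $NS$ centers so far apart that these balls are disjoint. The sum $u$ then satisfies
\begin{equation}\label{copies}
\|u\|_{r,q}\le C\sqrt n\,\ell^{-1}(S\ell^d)^{1/r}(N\ell^2)^{1/q},\qquad\Theta(u,\lambda)\ge cNS\ell^d.
\end{equation}
Each of the following choices, with integer parts understood, keeps the norm bounded:
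\[
\begin{array}{c|c|c|c|c}
\text{range}&N&S&\ell&\text{order of }NS\ell^d\\ \hline
\delta_1<0&1&1&n^{-1/(4|\delta_1|)}&n^{-d/(4|\delta_1|)}\\
2\le r<d&\ell^{-2}&1&n^{-r/(2(d-r))}&n^{-(d-2)r/(2(d-r))}\\
q<2&1&\ell^{-d}&\text{small}&1\\
r<2&\ell^{-2}&\ell^{2-d}&\text{small}&1
\end{array}
\]
This proves (ii), and it proves (i) unless $d=r=2$.

{\bf Step 2.} Let $d=r=2$. Here we exploit recurrence. Return to the function $H$ in the proof of Lemma \ref{mix}, and cut it off across the annulus $\rho\le|x|\le\rho+1$. The resulting field $\tilde v$ and its derivative are bounded uniformly in $\rho$. Define $Z_k$ as before for the flow of $\tilde v$, and let $\mu$ be the product of $da$ with the law of $(B,\tilde v)$. Unless the particle meets the annulus during a step, the increment of $Z$ is that of the uncut field inside and is zero outside. So, given the past and $X_k=x$, the increment has mean at least
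\[
\gamma\one(|x|\le\rho)-Ce^{-||x|-\rho|}.
\]
Fix $\rho$ so large that the integral of this function is at least $1$. Since Lebesgue measure is invariant, $\mu[Z_N]\ge N$.

On the other hand, $|Z_N|$ is at most a constant times the time spent in $\bB_{\rho+1}$. We use two classical facts. First, by Nash's argument [N], a planar diffusion with smooth divergence free drift has transition density at most $C/t$ over a time $t$. Second, the planar Wiener sausage of fixed radius has expected area at most $CN/\log N$ at time $N\ge2$ [Sp]. A particle is Brownian until it first hits $\bB_{\rho+1}$. These facts therefore give
\[
\mu[Z_N^2]\le CN\log N,\qquad\mu(Z_N\ne0)\le CN/\log N.
\]
The second bound shows that $\mu[Z_N;Z_N>c\log N]\ge N/2$ for small $c$. The first bound and the Cauchy--Schwarz inequality then give $\mu(Z_N>c\log N)\ge c'N/\log N$. Hence, for some realization, $u(x,t)=\sqrt N\,\tilde v(\sqrt Nx,Nt)$ satisfies $\|u\|_{2,\infty}\le C$ and $\Theta(u,N^c)\ge c'/\log N$. This completes (i).

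{\bf Step 3.} For (iii), we compress a fixed ball into a tiny one and then stretch. Let $\ell_j=2^{-j}$ and $\tau_j=\ell_j^2/j^2$, and let $\chi$ be a smooth cutoff equal to $1$ on $\bB_2$. On consecutive intervals $[t_j,t_j+\tau_j]$, for $j_0\le j<k$, use the drift
\[
u(x,t)=-(\log4)\,\tau_j^{-1}\varphi\big((t-t_j)/\tau_j\big)\,\chi(x/\ell_j)\,x.
\]
The norm of the $j$-th piece is at most $Cj^2\ell_j^{2|\delta_1|}$, which is summable. With probability at least $1-Cj^{-2}$, the Brownian motion stays within $\ell_j/8$ of $B(t_j)$ during this interval. In that event, solving the linear equation shows that a particle starting in $\bB_{\ell_j}$ stays in $\bB_{5\ell_j/4}$ and ends in $\bB_{\ell_{j+1}}$. The derivative of the flow is multiplied by $1/4$.

Fix $j_0$ so large that these events all occur with probability at least $1/2$. After the last interval, apply $v_{k^2,\ell_k}$, whose norm is at most $Ck\ell_k^{2|\delta_1|}$. The total time is less than $1$, and the total norm is bounded uniformly in $k$. For each $a\in\bB_{\ell_{j_0}}$, we have $|D_aX(a,1)|\ge4^{-k}e^{ck^2}$ with probability at least $1/4$. Take $k$ large and fix a realization by Fubini's theorem. \qed

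\end{document}
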